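\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{A Tight Erd\H{o}s--Stone Bound for Hypergraph Cliques of All Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph whose density $1-\epsilon$ exceeds the Tur\'an density of the clique $K_r^{(k)}$ contains a large blow-up of this clique. For graphs, the order of the largest such blow-up was found by Chv\'atal and Szemer\'edi and by Shapira and Yuster. For hypergraphs, Mubayi recently found the dependence on the number of vertices $n$, with a constant that can be exponentially small in $r$. We determine the joint dependence on $n$, $r$ and $\epsilon$ in every uniformity. If $\epsilon$ is at most any fixed fraction, smaller than $1$, of its Tur\'an threshold, then the size of the parts that can be guaranteed is
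$$
\Theta\left(\frac{1}{r}\left(\frac{\log n}{\epsilon\log r}\right)^{1/(k-1)}\right),
$$
already when $n$ is polynomial in $1/\epsilon$. The proof does not require the value of the Tur\'an density.

We also prove a dimension-free form of the blow-up theorems of Nikiforov and Mubayi. If $H$ has $h$ vertices, then an $H$-density of $e^{-O(h)}$ forces a blow-up of $99\%$ of the vertices of $H$ with parts of size $\Omega((\log n/\log h)^{1/(k-1)})$, and this is tight. Both lower bounds rest on a chain rule for the cost of a blow-up, and the upper bounds use a correlated random construction.
\end{abstract}

\section{Introduction}\label{intro}

Let $K_r^{(k)}$ denote the complete $k$-uniform hypergraph ($k$-graph, for short) on $r$ vertices. Tur\'an's problem \cite{T} asks for $\pi(K_r^{(k)})$, the limiting maximum edge density of a $k$-graph with no copy of $K_r^{(k)}$. It will be convenient to count the missing edges, so we set $\tau_k(r)=1-\pi(K_r^{(k)})$. Tur\'an's Theorem says that $\tau_2(r)=1/(r-1)$. For $k\ge 3$ no general formula is available, although it is well known that $\tau_k(r)=\Theta_k(r^{1-k})$; see the survey \cite{K}.

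The $b$-blow-up $H(b)$ of a $k$-graph $H$ is obtained by replacing the vertices of $H$ with disjoint sets of size $b$, and each edge with the complete $k$-partite $k$-graph on the corresponding sets. Let $b^{(k)}_n(r,\epsilon)$ be the largest $b$ such that every $n$-vertex $k$-graph with at least $(1-\epsilon)\binom nk$ edges contains $K_r^{(k)}(b)$. The Erd\H{o}s--Stone Theorem \cite{ErStone}, and its extension to hypergraphs \cite{Erdos,ErSim}, state that this function tends to infinity with $n$ whenever $\epsilon<\tau_k(r)$. The Erd\H{o}s--Stone problem is to determine its order of magnitude.

For graphs this took several steps. Bollob\'as and Erd\H{o}s \cite{BE} showed that the dependence on $n$ is logarithmic. Bollob\'as, Erd\H{o}s and Simonovits \cite{BES} obtained a bound that loses a factor of $r$, and conjectured that this loss is unnecessary. Their conjecture was proved by Chv\'atal and Szemer\'edi \cite{CS}. Finally, Shapira and Yuster \cite{SY} settled the case of small $\epsilon$, which completed the picture for graphs. In particular, these results show that for every fixed $\eta>0$, all $r\ge3$, all $\epsilon\le(1-\eta)\tau_2(r)$ and all large enough $n$,
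\begin{equation}\label{graphs}
b_n^{(2)}(r,\epsilon)=\Theta\left(\frac{\log n}{\epsilon r\log r}\right).
\end{equation}

Much less was known for hypergraphs. Erd\H{o}s \cite{Erdos} showed that for $r=k$ the dependence on $n$ is $(\log n)^{1/(k-1)}$, and it was conjectured in \cite{BES} that the same holds for all $r$. This was proved only very recently, by Mubayi \cite{M}. His lower bound is of order $(\gamma r^{-k}\log n)^{1/(k-1)}$, where $\gamma$ is the density of copies of $K_r^{(k)}$. When $\epsilon$ is of order $\tau_k(r)$, the density $\gamma$ can be exponentially small in $r$, and so the constant in this bound is exponentially small as well. The bound also does not grow as $\epsilon\to0$. Thus the questions answered for graphs in \cite{CS} and \cite{SY} remained open for every $k\ge3$. Our main result answers both of them, for every $\epsilon$ that is a constant factor away from the Tur\'an threshold.

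\begin{theo}\label{theomain}
For every $k\ge2$ and $0<\eta<1$ there is $C=C(k,\eta)$ such that for every $r\ge k$, every $0<\epsilon\le(1-\eta)\tau_k(r)$ and every $n\ge(2/\epsilon)^C$ we have
$$
b_n^{(k)}(r,\epsilon)\ge\frac{1}{Cr}\left(\frac{\log n}{\epsilon\log r}\right)^{1/(k-1)}.
$$
\end{theo}

For example, when $\epsilon=0.99\,\tau_k(r)$ the parts have size $\Omega_k((\log n/\log r)^{1/(k-1)})$. The next proposition shows that every factor in Theorem \ref{theomain} is needed, including the $\log r$, which a binomial random hypergraph does not detect.

\begin{prop}\label{propupper}
For every $r\ge k\ge2$, every $0<\epsilon<1$ and every $n\ge r$ we have
$$
b_n^{(k)}(r,\epsilon)\le\frac{64k^5}{r}\left(\frac{\log n}{\epsilon\log r}\right)^{1/(k-1)}.
$$
\end{prop}

We therefore obtain the following extension of (\ref{graphs}), in which $r$ and $1/\epsilon$ may be as large as a small power of $n$.

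\begin{coro}
In the range of Theorem \ref{theomain} we have
$$
b_n^{(k)}(r,\epsilon)=\Theta_{k,\eta}\left(\frac{1}{r}\left(\frac{\log n}{\epsilon\log r}\right)^{1/(k-1)}\right).
$$
\end{coro}

Some dependence on $\eta$ is unavoidable, already for graphs. There the correct dependence is known \cite{CS,SY}. We do not determine it for hypergraphs.

A closely related problem is to find a large blow-up of $H$ in a $k$-graph $G$ of given $H$-density. Here the $H$-density is the fraction of the maps $V(H)\to V(G)$ that send every edge to an edge. Nikiforov \cite{N,N2} proved for graphs, and Mubayi \cite{M} for all $k$, that an $H$-density of $\gamma$ forces a blow-up of $H$ with parts of size $c_H(\gamma)(\log n)^{1/(k-1)}$. The constants in these papers, and in the later improvements for graphs \cite{FLW,FWZ,RS}, are polynomial in $\gamma$. (For triangle-free graphs $H$ the optimal, logarithmic, dependence was found in \cite{GHW}.) If $H$ has $h$ vertices and $h$ is large, then the natural scale of $\gamma$ is $e^{-\Theta(h)}$, and a polynomial bound is exponentially small in $h$. Our second result shows that this loss disappears once a small fraction of the vertices of $H$ may be discarded.

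\begin{theo}\label{theoH}
For every $k\ge2$, $0<\eta<1$ and $L\ge1$ there is $c=c(k,\eta,L)>0$ such that the following holds. Let $H$ be a $k$-graph with $h$ vertices and $dh$ edges, let $0<\lambda\le L$, and let $n>n_0(H,\lambda,\eta,L)$. Then every $n$-vertex $k$-graph of $H$-density at least $e^{-\lambda h}$ contains $H'(b)$, where $H'$ is an induced subhypergraph of $H$ on at least $(1-\eta)h$ vertices and
$$
b\ge c\left(\frac{\log n}{\lambda\log(d+2)}\right)^{1/(k-1)}.
$$
\end{theo}

This bound is tight for cliques, as we show at the end of Section \ref{SecUpper}. It is also necessary to discard vertices. Indeed, take the Tur\'an graph with $h-1$ parts and place a random graph of density $e^{-h}$ in one part. The $K_h$-density is $e^{-O(h)}$, but a copy of $K_h(b)$ must have two of its classes inside the random graph, and so $b=O(\log n/h)$.

\paragraph{Proof overview:}
Our starting point is Mubayi's observation \cite{M} that, by H\"older's inequality, the blow-up of a typical small sample is about as likely as a typical edge pattern on a large sample. We turn it into a chain rule (Lemma \ref{chain}). We attach to each set of tuples a cost, which bounds how unlikely its blow-up is, and show that revealing a function of $j$ coordinates increases the expected cost of a $t$-blow-up by at most $t^j$ times the entropy of that function.

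Applying this to $r$ random vertices is wasteful, since they rarely form a clique. To prove Theorem \ref{theomain} we apply it instead to $O(r)$ random groups of vertices, chosen as large as the Tur\'an threshold allows. By a theorem of Sidorenko \cite{S}, so few groups already contain an $r$-clique with constant probability. Their pattern has small entropy because missing edges are rare, and this entropy accounts for the factor $\log r$. The proof is given in Section \ref{SecMain}.

In Theorem \ref{theoH} the missing edges need not be rare, and we use the chain rule twice. We first reveal a coloring of the $(k-1)$-tuples, which has negligible cost, and pass to a cell in which the edges are nearly independent and have small entropy. Only then do we reveal the edges. This is done in Section \ref{SecH}.

Section \ref{SecUpper} proves Proposition \ref{propupper} by adapting the tensor power construction of \cite{SY} to hypergraphs. All logarithms are natural.

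\section{Proof of Theorem \ref{theomain}}\label{SecMain}

Fix a finite set $X$ and positive integers $M$ and $t$. A \emph{sample} consists of $M$ lists $(x_{v,1},\ldots,x_{v,t})$, one for each $v\in[M]$, whose $Mt$ entries are independent and uniform in $X$. For $i=(i_1,\ldots,i_M)\in[t]^M$, the \emph{transversal} $x_i$ is the point $(x_{1,i_1},\ldots,x_{M,i_M})$ of $X^M$. For a function $\Psi:X^M\to[0,\infty)$ put
$$
Z(\Psi)=\E\prod_{i\in[t]^M}\Psi(x_i).
$$
In particular, $Z(1_A)$ is the probability that all transversals lie in $A$. We need the following standard form of the Gowers--Cauchy--Schwarz inequality \cite{G}, a special case of which is used in \cite{M}.

\begin{lemma}\label{holder}
For any functions $\Psi_i:X^M\to[0,\infty)$, $i\in[t]^M$, we have
$$
\E\prod_{i\in[t]^M}\Psi_i(x_i)\le\prod_{i\in[t]^M}Z(\Psi_i)^{1/t^M}.
$$
\end{lemma}

\paragraph{Proof:}
Fix all the lists except the first. The product splits into $t$ factors according to the value $u$ of $i_1$, and the $u$-th factor depends only on $x_{1,u}$. Let $f_u$ be its average over $x_{1,u}$, which is a function of the other lists. By H\"older's inequality, the left hand side is
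$$
\E\prod_{u=1}^t f_u\le\prod_{u=1}^t(\E f_u^t)^{1/t}.
$$
Now $\E f_u^t$ is an expression of the same form as the left hand side, with $\Psi_{(u,i_2,\ldots,i_M)}$ in place of $\Psi_i$. Repeating the argument for the lists $2,\ldots,M$ proves the lemma. \qed

\bigskip

Define the \emph{cost} of a nonempty set $A\subseteq X^M$ by
$$
F(A)=\sup_\Psi\left(\frac{t^M}{|A|}\sum_{x\in A}\log\Psi(x)-\log Z(\Psi)\right),
$$
where $\Psi$ ranges over the nonnegative functions on $X^M$ that are positive on $A$. For such functions $Z(\Psi)>0$, since all transversals may equal the same point of $A$. Multiplying $\Psi$ by a positive constant does not change the expression in the supremum. We have
\begin{equation}\label{basic}
F(A)\ge0,\qquad Z(1_A)\ge e^{-F(A)},\qquad F(X^M)=0.
\end{equation}
The first two facts follow by taking $\Psi=1$ and $\Psi=1_A$, and the third follows from Jensen's inequality.

The next lemma is the chain rule. Its case $A=X^M$ is an entropy version of Mubayi's pattern counting argument \cite{M}. The point of working with $F(A)$, rather than with $Z(1_A)$, is that the lemma can be iterated.

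\begin{lemma}\label{chain}
Let $A\subseteq X^M$ be nonempty, and let $\chi_1,\ldots,\chi_m$ be functions on $X^M$ such that $\chi_j$ depends only on the coordinates in $S_j\subseteq[M]$. Let $A_1,\ldots,A_N$ be the partition of $A$ according to the value of $(\chi_1,\ldots,\chi_m)$. Then
\begin{equation}\label{chaineq}
\sum_{a=1}^N\frac{|A_a|}{|A|}F(A_a)\le F(A)+\sum_{j=1}^m t^{|S_j|}\Ent(\chi_j),
\end{equation}
where $\Ent(\chi_j)$ is the entropy of $\chi_j(x)$ for a uniform $x\in A$. In particular, any collection of parts that covers at least a $p$-fraction of $A$ includes a part whose cost is at most $1/p$ times the right hand side of (\ref{chaineq}).
\end{lemma}

\paragraph{Proof:}
For each $a$, let $\Psi_a$ be a nonnegative function that is positive on $A_a$ and satisfies $Z(\Psi_a)=1$. Let $p_j$ be the distribution of $\chi_j(x)$ for a uniform $x\in A$. Define $\Psi$ to be zero outside $A$, and set
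$$
\Psi(x)=\Psi_a(x)\prod_{j=1}^m p_j(\chi_j(x))^{t^{|S_j|-M}}\qquad\mbox{for }x\in A_a.
$$
We claim that $Z(\Psi)\le1$.

In a given sample, $\chi_j(x_i)$ depends only on the restriction $u\in[t]^{S_j}$ of $i$. Denote this value by $\sigma_{j,u}$, and call the array $\sigma=(\sigma_{j,u})$ the \emph{pattern} of the sample. Put
$$
w(\sigma)=\prod_{j=1}^m\ \prod_{u\in[t]^{S_j}}p_j(\sigma_{j,u}).
$$
The sum of $w(\sigma)$ over all arrays $\sigma$ is $1$. Only samples with all their transversals in $A$ contribute to $Z(\Psi)$. For such a sample, the pattern determines the index $a(i)$ with $x_i\in A_{a(i)}$ for every $i$. Since each $u\in[t]^{S_j}$ is the restriction of exactly $t^{M-|S_j|}$ indices $i$, we have
$$
\prod_i\Psi(x_i)=w(\sigma)\prod_i\Psi_{a(i)}(x_i).
$$
Now fix $\sigma$, and with it the indices $a(i)$. The samples with pattern $\sigma$ contribute at most $w(\sigma)\,\E\prod_i\Psi_{a(i)}(x_i)$ to $Z(\Psi)$, and this is at most $w(\sigma)$ by Lemma \ref{holder}. Summing over $\sigma$ proves the claim.

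Using $\Psi$ in the definition of $F(A)$, we get
$$
F(A)\ge\frac{t^M}{|A|}\sum_{x\in A}\log\Psi(x)
=\sum_{a=1}^N\frac{|A_a|}{|A|}\left(\frac{t^M}{|A_a|}\sum_{x\in A_a}\log\Psi_a(x)\right)-\sum_{j=1}^m t^{|S_j|}\Ent(\chi_j).
$$
Taking the supremum over $\Psi_1,\ldots,\Psi_N$ gives (\ref{chaineq}). The last assertion follows since costs are nonnegative. \qed

\bigskip

We will bound the entropies as follows. If a $0/1$ variable $\chi$ takes one of its two values with probability $p$, then for every $0<y\le1$,
\begin{equation}\label{ent}
\Ent(\chi)\le p\log(e/p)\le p\log(1/y)+y.
\end{equation}

Recall that $\tau_k(r)$ is the limit, as $M\to\infty$, of the minimum edge density of an $M$-vertex $k$-graph with no independent set of size $r$. We need the fact that $M=O(r)$ vertices suffice in order to get close to this limit. This is essentially a result of Sidorenko (see \cite{S}). We include a proof of the version that we use.

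\begin{lemma}\label{turan}
For every $k\ge2$, the sequence $r^{k-1}\tau_k(r)$ converges to a finite positive limit. Moreover, for every $0<\eta<1$ there are $0<\beta\le1$ and a positive integer $R$ such that the following holds for all $r\ge k$ and $M\ge Rr$. Every $M$-vertex $k$-graph with at most $(1-\eta)\tau_k(r)\binom Mk$ edges has an independent set of size $r+\lfloor\beta r\rfloor$.
\end{lemma}

\paragraph{Proof:}
Write $\tau=\tau_k$. Taking a disjoint union of $j$ equal $k$-graphs shows that $\tau(r')\le\tau(r)/j^{k-1}$ whenever $r'>j(r-1)$. Hence
$$
\limsup_{r'\to\infty}(r')^{k-1}\tau(r')\le(r-1)^{k-1}\tau(r)
$$
for every $r$, and so $r^{k-1}\tau(r)$ has a finite limit $\mu$. A large $k$-graph of density at most $r/(2r)^k$ has a set of $2r$ vertices spanning at most $r$ edges, and therefore an independent set of size $r$. Thus $\mu\ge2^{-k}$.

Choose $0<\beta\le1$ with $(1+k\beta)^{1-k}>1-\eta/2$. Then choose $R$ so that $\binom k2(2/\beta)^{k-2}\le R\eta\mu/4$. Suppose that $J$ is a counterexample on the vertex set $[M]$, with $r\ge k/\beta$. Partition $[M]$ into $u=\lceil\beta r\rceil$ blocks of size at most $2M/u$, and replace each vertex of $J$ by a class of $m$ vertices, where $m\to\infty$. Let $J^*$ consist of the edges of $J(m)$, together with all the $k$-sets that lie within one block and contain two vertices of the same class. The density of $J^*$ is at most
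$$
(1-\eta)\tau(r)+\binom k2\frac1M\left(\frac2u\right)^{k-2}+o(1)\le(1-\eta)\tau(r)+\frac{\eta\mu}{4r^{k-1}}+o(1).
$$

Let $I$ be an independent set of $J^*$. The classes met by $I$ form an independent set of $J$, so there are fewer than $(1+\beta)r$ of them. If $I$ meets some class twice, then it has at most $k-1$ vertices in the block of that class. Hence
$$
|I|<(1+\beta)r+(k-2)u\le(1+k\beta)r.
$$
It follows that
$$
r^{k-1}\tau(\lceil(1+k\beta)r\rceil)\le(1-\eta)r^{k-1}\tau(r)+\eta\mu/4.
$$
As $r\to\infty$, the left hand side tends to a limit larger than $(1-\eta/2)\mu$, while the right hand side tends to $(1-3\eta/4)\mu$. So the lemma holds for all $r$ larger than some $r_0$.

Finally, decrease $\beta$ so that $\beta r_0<1$. For each of the finitely many $r\le r_0$ we then only need an independent set of size $r$. By the definition of $\tau(r)$, such a set exists after increasing $R$. \qed

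\bigskip

The last lemma passes from lists, which may have repetitions, to disjoint sets.

\begin{lemma}\label{distinct}
Consider $s$ lists of length $T$ whose entries are independent and uniform in a set of size $n$, where $4sT\le\sqrt n$. Let $z>0$. Every event of probability larger than $2^sn^{-zT/4}$ contains an outcome in which at least $s-z$ of the lists contain pairwise disjoint sets of size at least $T/2$.
\end{lemma}

\paragraph{Proof:}
Expose the entries one at a time, list after list. Call a list \emph{poor} if more than $T/2$ of its entries repeat an entry exposed earlier. Given the earlier lists, a list is poor with probability at most $2^T(sT/n)^{T/2}\le n^{-T/4}$. So the probability that more than $z$ lists are poor is at most $2^sn^{-zT/4}$, and the event contains an outcome with at most $z$ poor lists. In each of the other lists take the entries that are not repetitions. \qed

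\paragraph{Proof of Theorem \ref{theomain}:}
We may assume that $\eta\le1/2$. Let $\beta$ and $R$ be given by Lemma \ref{turan} applied with $\eta/2$, and let $K=\sup_r r^{k-1}\tau_k(r)$, which is finite by the same lemma. Put
$$
\tau=\tau_k(r),\qquad M=Rr,\qquad s=r+\lfloor\beta r\rfloor,\qquad g=\left\lfloor\left(\frac{(1-\eta)\tau}{\epsilon}\right)^{1/k}\right\rfloor.
$$
Then $g\ge1$ and
\begin{equation}\label{gchoice}
2^{-k-1}\tau\le g^k\epsilon\le(1-\eta)\tau.
\end{equation}
Let $C_1=2^{k+3}kR^k/\eta$, and set
$$
T_0=\frac1r\left(\frac{\beta\log n}{8C_1\epsilon\log r}\right)^{1/(k-1)},\qquad t=\lfloor T_0/g\rfloor,\qquad T=gt.
$$
By (\ref{gchoice}) we have $\epsilon r^{k-1}\le K/g^k$, and in particular $r\le K/\epsilon$. So if $n\ge(2/\epsilon)^C$ and $C$ is large enough in terms of $k$ and $\eta$, then
$$
T_0^{k-1}\ge\frac{\beta g^k\log n}{8C_1K\log r}\ge g^k.
$$
Thus $t\ge1$ and $T_0/2\le T\le T_0$. For large $C$ we also have $\log n>16/\beta$ and $4sT\le8rT_0\le8\epsilon^{-1}\log n\le\sqrt n$.

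Let $G$ be a $k$-graph on an $n$-element set $V$ with at least $(1-\epsilon)\binom nk$ edges. By a \emph{non-edge} we mean a set of $k$ distinct vertices that is not an edge of $G$. Let $X=V^g$, and think of its elements as groups of $g$ vertices. For $x=(x_1,\ldots,x_M)\in X^M$, define a $k$-graph $J(x)$ on $[M]$ as follows. A $k$-set $S$ is an edge of $J(x)$ if one can form a non-edge by choosing one vertex from each of the groups $x_v$, $v\in S$. Let $\chi_S(x)$ be the indicator of this event. It depends only on the coordinates in $S$.

For a uniform $x\in X^M$, the probability that $\chi_S(x)=1$ is at most $g^k\epsilon\le(1-\eta)\tau$. By Markov's inequality, with probability at least
$$
1-\frac{1-\eta}{1-\eta/2}\ge\frac\eta2
$$
the $k$-graph $J(x)$ has at most $(1-\eta/2)\tau\binom Mk$ edges. In this case it has an independent set of size $s$. Furthermore, averaging over $r$-sets shows that $\tau\ge1/\binom rk\ge r^{-k}$, and so (\ref{ent}) with $y=\tau$ gives
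$$
\Ent(\chi_S)\le\tau\log(e/\tau)\le2k\tau\log r.
$$

Apply Lemma \ref{chain} to $X^M$ and the functions $\chi_S$. Since $F(X^M)=0$, we obtain a $k$-graph $J$ with an independent set $I$ of size $s$, such that the set $A=\{x:J(x)=J\}$ is nonempty and
$$
F(A)\le\frac2\eta\cdot M^kt^k\cdot2k\tau\log r\le C_1\epsilon(rT)^k\log r\le\frac{\beta rT\log n}{8}.
$$
The second inequality uses (\ref{gchoice}), and the third uses $T\le T_0$.

By (\ref{basic}), with probability at least $n^{-\beta rT/8}$ all the transversals of a sample lie in $A$. Consider the $s$ lists indexed by $I$. Each consists of $t$ groups, so we may regard it as a list of $T$ independent uniform vertices of $G$. If all transversals lie in $A$, then no non-edge can be formed by choosing vertices from $k$ different lists among these $s$.

Since $s\le2r$ and $\log n>16/\beta$, we have $n^{-\beta rT/8}>2^sn^{-\beta rT/4}$. We can thus apply Lemma \ref{distinct} with $z=\beta r$. As $s-z>r-1$, it gives such a sample in which $r$ of the lists contain pairwise disjoint sets of size at least $T/2$. Any $k$ vertices taken from different sets are distinct and do not form a non-edge, so they form an edge. Hence $G$ contains $K_r^{(k)}(b)$ with $b\ge T/2\ge T_0/4$, and the theorem follows by taking $C$ large enough. \qed

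\section{Proof of Theorem \ref{theoH}}\label{SecH}

We first introduce some notation. Let $H$ be a $k$-graph on $[h]$, and let $W=[h]\times[a]$ be the vertex set of $H(a)$, ordered lexicographically. Let $G$ be a $k$-graph on $V$. For $x\in V^W$ and $S\subseteq W$, let $x_S$ be the tuple of the coordinates of $x$ in $S$, in increasing order. For an edge $f$ of $H(a)$, let $Y_f(x)$ be the indicator that $x_f$ is an edge of $G$. Given a coloring $\chi$ of $V^{k-1}$, partition $V^W$ according to the colors $\chi(x_S)$ of all the $(k-1)$-subsets $S$ of $W$. We call the parts \emph{cells}.

The next lemma finds a cell in which the edges are nearly independent. Its proof uses a standard energy increment form of hypergraph regularity, as in \cite{Tao}.

\begin{lemma}\label{cell}
For every $H$, $a$ and $0<\gamma,\theta<1$ there are $q$ and $\beta>0$ such that the following holds. If $G$ has $H$-density at least $\gamma$, then there are a coloring $\chi:V^{k-1}\to[q]$, a cell $A$ with $|A|\ge\beta|V^W|$, and numbers $p_e\in(0,1]$ for $e\in E(H)$, with the following two properties.
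\begin{itemize}
\item[(i)] $\prod_{e\in E(H)}p_e\ge\gamma^2$.
\item[(ii)] For a uniform $x\in A$, the joint distribution of the $Y_f(x)$ is within total variation distance $\theta$ of the distribution in which the $Y_f$ are independent, and $Y_f$ has mean $p_e$ whenever $f$ is a copy of $e$.
\end{itemize}
\end{lemma}

\paragraph{Proof:}
Put $N=ha$ and
$$
u=\lceil4N^k/\theta\rceil,\qquad\beta_0=\frac{\gamma-\gamma^2}{2u^{|E(H)|}},\qquad\beta_1=\beta_0^{a^h},\qquad\xi=\frac{\theta\beta_1}{4N^k}.
$$
For a coloring $\chi$ of $V^{k-1}$, let $\rho_\chi:V^k\to[0,1]$ be the conditional probability that a uniform $k$-tuple is an edge of $G$, given the colors of the $k$ tuples obtained from it by deleting one coordinate.

Start with the constant coloring. Suppose that the current coloring $\chi$ has $q$ colors, and has a refinement $\chi'$ with at most $q^{1+N^{k-1}}2^{N^k}$ colors such that $\|\rho_{\chi'}-\rho_\chi\|_2>\xi$. Then replace $\chi$ by $\chi'$. Each such step increases $\|\rho_\chi\|_2^2\in[0,1]$ by more than $\xi^2$. So the process ends with a coloring $\chi$ whose number of colors $q$ is bounded in terms of $k$, $N$ and $\xi$. Write $\rho=\rho_\chi$.

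Let $x\in V^W$ be uniform, and order the edges of $H(a)$ arbitrarily. Let $\rho_f$ be the conditional expectation of $Y_f$, given the cell of $x$ and the variables $Y_{f'}$ with $f'<f$. We claim that
\begin{equation}\label{predict}
\E|\rho_f-\rho(x_f)|\le\xi.
\end{equation}
To see this, fix the coordinates of $x$ outside $f$. Each color $\chi(x_S)$ and each $Y_{f'}$ with $f'\ne f$ now depends on at most $k-1$ coordinates of $x_f$. So it is a function of one of the $k$ tuples obtained from $x_f$ by deleting a coordinate. Refining $\chi$ by all these functions on $V^{k-1}$ gives a coloring $\chi'$ with at most $q^{1+N^{k-1}}2^{N^k}$ colors. The information on which we condition is determined by the $\chi'$-colors of these $k$ tuples, and it includes their $\chi$-colors. Hence the conditional expectation of $Y_f-\rho(x_f)$ has $L_2$-norm at most $\|\rho_{\chi'}-\rho\|_2\le\xi$. Averaging over the coordinates outside $f$ and using Jensen's inequality proves (\ref{predict}).

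For a cell $A$, let $\Delta(A)$ be the total variation distance between the distribution of the $Y_f$ on $A$ and that of independent $0/1$ variables with means $\rho(x_f)$. Note that these means are constant on $A$. Replacing the $Y_f$ by independent variables one at a time, starting from the last, we deduce from (\ref{predict}) that
\begin{equation}\label{tv}
\sum_A\frac{|A|}{|V^W|}\Delta(A)\le N^k\xi=\frac{\theta\beta_1}{4}.
\end{equation}

Applying (\ref{tv}) to the edges of one copy of $H$ in $H(a)$ shows that, for a uniform $y\in V^h$,
$$
\E\prod_{e\in E(H)}\rho(y_e)\ge\gamma-\frac{\theta\beta_1}{4}\ge\gamma^2+\frac{\gamma-\gamma^2}{2}.
$$
So this product is at least $\gamma^2$ with probability at least $(\gamma-\gamma^2)/2$. Partition $[0,1]$ into $u$ intervals of length $1/u$. By the pigeonhole principle, we can assign one of these intervals $I_e$ to each $e\in E(H)$ so that the set
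$$
B=\{y\in V^h:\rho(y_e)\in I_e\mbox{ for all }e\in E(H)\}
$$
has density at least $\beta_0$ and contains a point $y^*$ with $\prod_e\rho(y^*_e)\ge\gamma^2$. Set $p_e=\rho(y^*_e)$, so that (i) holds.

Let $B^*$ be the set of $x\in V^W$ all of whose $a^h$ transversals lie in $B$. This is a union of cells. Lemma \ref{holder}, with one function equal to $1_B$ and the others equal to $1$, shows that its density is at least $\beta_1$. By (\ref{tv}), at least half of $B^*$ is covered by cells with $\Delta(A)\le\theta/2$. One of these cells has density at least $\beta_1/(2q^{N^{k-1}})$. On this cell $|\rho(x_f)-p_e|\le1/u$ whenever $f$ is a copy of $e$. So the distance in (ii) is at most $\theta/2+N^k/u\le\theta$. \qed

\paragraph{Proof of Theorem \ref{theoH}:}
Let $g=\max\{1,\lfloor\lambda^{-1/k}\rfloor\}$, so that
\begin{equation}\label{gH}
2^{-k}\le g^k\lambda\le L.
\end{equation}
Let $D=16kL/\eta$, let $R$ be a positive integer with $(1-e^{-D})^R\le\eta/8$, and let $C_2=28\cdot2^kLR^k$. These three constants depend only on $k$, $\eta$ and $L$. Set
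$$
T_0=\left(\frac{\eta\log n}{16C_2\lambda\log(d+2)}\right)^{1/(k-1)},\qquad t=\lfloor T_0/g\rfloor,\qquad T=gt.
$$
Choose $0<\theta\le1/4$ so small that changing the mean of a $0/1$ variable by at most $\theta$ changes its entropy by at most $1/(d+2)$.

Let $G$ be a $k$-graph on an $n$-element set $V$ with $H$-density at least $e^{-\lambda h}$. Apply Lemma \ref{cell} with $a=Rg$ and $\gamma=e^{-\lambda h}$ to obtain $\chi$, $A$ and the numbers $p_e$. For each $v\in[h]$, divide the $a$ coordinates belonging to $v$ into $R$ groups of size $g$, which we call the \emph{candidates} for $v$. This identifies $V^W$ with $X^M$, where $X=V^g$ and $M=hR$.

We first bound the cost of $A$. Each color $\chi(x_S)$ depends on at most $k-1$ of the $M$ coordinates. Applying Lemma \ref{chain} to $X^M$ and these colors gives
\begin{equation}\label{cheap}
F(A)\le\beta^{-1}(ha)^{k-1}t^{k-1}\log q\le t^k.
\end{equation}
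The last inequality holds for large $n$, since $t\to\infty$ while $\beta$ and $q$ do not depend on $n$.

We now reveal the edges. A \emph{bundle} over $e\in E(H)$ is a choice of one candidate for each vertex of $e$. It is \emph{full} if $Y_f=1$ for all the $g^k$ edges $f$ of $H(a)$ between these candidates. Put $w_e=g^k\log(1/p_e)$. By (i) and (\ref{gH}),
\begin{equation}\label{weights}
\sum_{e\in E(H)}w_e\le2g^k\lambda h\le2Lh.
\end{equation}
Distinct bundles involve disjoint sets of edges. So under the independent distribution in (ii), the bundles are full independently, and a bundle over $e$ is full with probability $e^{-w_e}\ge1-w_e$. By (\ref{ent}) with $y=1/(d+2)$ and the choice of $\theta$, the indicator that a given bundle over $e$ is full has entropy at most $w_e\log(d+2)+2/(d+2)$ on $A$. The sum of these entropies over all bundles is therefore at most
\begin{equation}\label{entH}
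R^k\left(2Lh\log(d+2)+2h\right)\le5LR^kh\log(d+2).
\end{equation}

Call an outcome \emph{good} if there are a set $U\subseteq[h]$ with $|U|\ge(1-\eta/2)h$ and a candidate for each $v\in U$, such that all the resulting bundles over the edges of $H[U]$ are full. We claim that under the independent distribution the outcome is good with probability at least $1/2$.

Go over the vertices $v=1,\ldots,h$ in order. Add $v$ to $U$ if it has a candidate which, together with the candidates already chosen, forms a full bundle over every edge $e$ with $v\in e$ and $e\setminus\{v\}\subseteq U$. In that case choose the first such candidate. The bundles examined at step $v$ were not examined before, and different candidates for $v$ involve different bundles. So if $\sum_{e\ni v}w_e\le D$, then $v$ is left out with probability at most $(1-e^{-D})^R\le\eta/8$. By (\ref{weights}), at most $2kLh/D=\eta h/8$ vertices have $\sum_{e\ni v}w_e>D$. Hence the expected number of vertices left out is at most $\eta h/4$, and the claim follows from Markov's inequality.

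By (ii), at least a quarter of the points of $A$ are good. Apply Lemma \ref{chain} to $A$ and the indicators that the bundles are full, each of which depends on $k$ coordinates. By (\ref{cheap}), (\ref{entH}) and (\ref{gH}), we obtain a part $A'\subseteq A$ consisting of good points, with
$$
F(A')\le4t^k\left(1+5LR^kh\log(d+2)\right)\le C_2\lambda hT^k\log(d+2)\le\frac{\eta hT\log n}{16}.
$$
All the points of $A'$ have the same full bundles, so one set $U$ and one choice of candidates serve for all of them.

By (\ref{basic}), with probability at least $n^{-\eta hT/16}$ all the transversals of a sample lie in $A'$. Regard the lists of the chosen candidates as $|U|$ lists of $T$ vertices of $G$. If all transversals lie in $A'$, then for every edge $e$ of $H[U]$, every choice of one vertex from each of the lists indexed by $e$ is an edge of $G$. For large $n$ we can apply Lemma \ref{distinct} with $s=|U|$ and $z=\eta h/2$. It gives such a sample in which at least $(1-\eta)h$ of the lists contain pairwise disjoint sets of size at least $T/2\ge T_0/4$. These sets span the required blow-up. \qed

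\section{Proof of Proposition \ref{propupper}}\label{SecUpper}

We follow the construction that Shapira and Yuster \cite{SY} used for graphs. Put $y=\log n/(\epsilon\log r)\ge1$ and
$$
b=\left\lceil\frac{64k^5}{r}\,y^{1/(k-1)}\right\rceil,\qquad m=rb,\qquad q=\left\lfloor\frac{m}{2k^3}\right\rfloor,\qquad\ell=\left\lfloor\frac{\epsilon q^{k-1}}{2}\right\rfloor.
$$
Then $q\ge m/(4k^3)\ge16k^2y^{1/(k-1)}$. So $\epsilon q^{k-1}\ge16k^2\log n/\log r$, and therefore
\begin{equation}\label{ell}
\ell\ge\frac{4k^2\log n}{\log r}.
\end{equation}
Assign to each vertex of $[n]$ an independent uniform string in $[q]^\ell$. Let $G$ be the $k$-graph in which $k$ vertices form an edge unless there is a position in which all their strings have the same symbol. We show that with positive probability $G$ has density at least $1-\epsilon$ and contains no $K_r^{(k)}(b)$. This gives $b_n^{(k)}(r,\epsilon)\le b-1$, as required.

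A given $k$-set is a non-edge with probability at most $\ell q^{1-k}\le\epsilon/2$. By Markov's inequality, $G$ has density at least $1-\epsilon$ with probability at least $1/2$.

Now fix disjoint sets $B_1,\ldots,B_r\subseteq[n]$ of size $b$. If they span a blow-up, then in each position, each symbol is used by at most $k-1$ of the sets. We bound the probability that this happens in one given position. Assign to each symbol a set of exactly $k-1$ indices in $[r]$ that are allowed to use it. There are at most $r^{(k-1)q}\le r^{m/(2k^2)}$ assignments. Fix one of them, and let $q_i$ be the number of symbols allowed for $B_i$, so that $\sum_iq_i=(k-1)q$. By the AM--GM inequality, the probability that all $m$ vertices receive allowed symbols is
$$
\prod_{i=1}^r\left(\frac{q_i}{q}\right)^b\le\left(\frac{k-1}{r}\right)^m\le r^{-m/k^2}.
$$
The last step uses $r^{1-1/k^2}\ge k^{1-1/k^2}\ge k-(\log k)/k\ge k-1$. So the probability for one position is at most $r^{-m/(2k^2)}$.

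The $\ell$ positions are independent. By (\ref{ell}), the sets $B_1,\ldots,B_r$ span a blow-up with probability at most $r^{-m\ell/(2k^2)}\le n^{-2m}$. There are at most $n^m$ choices of these sets, so $G$ contains $K_r^{(k)}(b)$ with probability at most $n^{-m}<1/2$. This completes the proof. \qed

\paragraph{Tightness of Theorem \ref{theoH}:}
Fix $h\ge2k$ and $0<\lambda\le1$. Run the construction with $r=\lceil h/2\rceil$ and $\epsilon=\lambda h/\binom hk$, and let $n\to\infty$, so that $q\to\infty$ as well. Any $h$ distinct vertices span a clique with probability at least
$$
\left(1-\binom hk q^{1-k}\right)^\ell\ge e^{-\lambda h/2}-o(1).
$$
These events are independent for disjoint sets of vertices, so the $K_h^{(k)}$-density of $G$ has variance $o(1)$. Hence with probability $1-o(1)$ this density is at least $e^{-\lambda h}$, while $G$ contains no $K_r^{(k)}(b)$. Since $\epsilon\ge\lambda h^{1-k}$ and $\log r\ge\frac12\log h$, we have
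$$
b=O_k\left(\left(\frac{\log n}{\lambda\log h}\right)^{1/(k-1)}\right).
$$
For $H=K_h^{(k)}$ we have $\log(d+2)\le k\log h$. So this matches the bound of Theorem \ref{theoH} up to its constant factor, for every $\eta\le1/2$. For $1<\lambda\le L$, the same conclusion follows from the case $\lambda=1$.

\begin{thebibliography}{99}

\bibitem{BE}
B. Bollob\'as and P. Erd\H{o}s,
{\em On the structure of edge graphs},
Bull. London Math. Soc. 5 (1973), 317--321.

\bibitem{BES}
B. Bollob\'as, P. Erd\H{o}s and M. Simonovits,
{\em On the structure of edge graphs II},
J. London Math. Soc. 12 (1976), 219--224.

\bibitem{CS}
V. Chv\'atal and E. Szemer\'edi,
{\em On the Erd\H{o}s--Stone Theorem},
J. London Math. Soc. 23 (1981), 207--214.

\bibitem{Erdos}
P. Erd\H{o}s,
{\em On extremal problems of graphs and generalized graphs},
Israel J. Math. 2 (1964), 183--190.

\bibitem{ErSim}
P. Erd\H{o}s and M. Simonovits,
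{\em Supersaturated graphs and hypergraphs},
Combinatorica 3 (1983), 181--192.

\bibitem{ErStone}
P. Erd\H{o}s and A.~H. Stone,
{\em On the structure of linear graphs},
Bull. Amer. Math. Soc. 52 (1946), 1087--1091.

\bibitem{FLW}
J. Fox, S. Luo and Y. Wigderson,
{\em Extremal and Ramsey results on graph blowups},
J. Comb. 12 (2021), 1--15.

\bibitem{FWZ}
J. Fox, Y. Wigderson and Y. Zhou,
{\em Finding blowups one vertex at a time},
arXiv:2605.23301, 2026.

\bibitem{GHW}
A. Gir\~ao, Z. Hunter and Y. Wigderson,
{\em Blowups of triangle-free graphs},
Advances in Combinatorics 10, 2025.

\bibitem{G}
W.~T. Gowers,
{\em Hypergraph regularity and the multidimensional Szemer\'edi theorem},
Ann. of Math. 166 (2007), 897--946.

\bibitem{K}
P. Keevash,
{\em Hypergraph Tur\'an problems},
in Surveys in Combinatorics 2011, Cambridge University Press, 2011, 83--140.

\bibitem{M}
D. Mubayi,
{\em Large blow-ups of uniform hypergraphs},
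arXiv:2611.33108, 2026.

\bibitem{N}
V. Nikiforov,
{\em Graphs with many $r$-cliques have large complete $r$-partite subgraphs},
Bull. London Math. Soc. 40 (2008), 23--25.

\bibitem{N2}
V. Nikiforov,
{\em Graphs with many copies of a given subgraph},
Electron. J. Combin. 15 (2008), Note N6.

\bibitem{RS}
V. R\"odl and M. Schacht,
{\em Complete partite subgraphs in dense hypergraphs},
Random Structures Algorithms 41 (2012), 557--573.

\bibitem{SY}
A. Shapira and R. Yuster,
{\em A tight Erd\H{o}s--Stone bound for all graph densities},
arXiv preprint, September 2026.

\bibitem{S}
A. Sidorenko,
{\em On Tur\'an numbers of the complete $4$-graphs},
Discrete Math. 344 (2021), 112544.

\bibitem{Tao}
T. Tao,
{\em A variant of the hypergraph removal lemma},
J. Combin. Theory Ser. A 113 (2006), 1257--1280.

\bibitem{T}
P. Tur\'an,
{\em On an extremal problem in graph theory} (in Hungarian),
Mat. Fiz. Lapok 48 (1941), 436--452.

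\end{thebibliography}
\end{document}
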